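\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\begin{document}

\title{Synchronizing from Deletions in Polynomial Time Within $o(\sqrt n)$ Bits of the Conditional Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Node $A$ holds a uniformly random file $X$ of $n$ bits. Node $B$ holds the file $Y$ that remains after each bit of $X$ is deleted independently with probability $\beta$. For every $\beta\in(0,1)$ we construct a deterministic, polynomial-time, two-way protocol that recovers $X$ at node $B$ with error probability $2^{-s}$ and exchanges $H(X|Y)+O(s)+o(\sqrt n)$ bits on average, counting both directions. For small $\beta$ and exponentially small error, this lowers the coefficient of $n\beta\log\frac1\beta$ in the bound of Tabatabaei Yazdi and Dolecek from $109$ to the optimal value $1$. The additive term cannot be matched by one-way protocols of any complexity: for $4\log n\le s\le n$ they need $H(X|Y)+\Omega(\sqrt{ns})$ bits. In quasi-polynomial time, our $o(\sqrt n)$ term drops to $n^{1/3+\varepsilon}$.
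\end{abstract}

\section{Introduction}
Suppose that node $A$ stores a file $X$ and that node $B$ stores a copy $Y$ from which some bits are missing. For example,
\begin{align*}
X&=1\underline{0}110\underline{1}\,\underline{0}01\underline{1}0,\\
Y&=1110010,
\end{align*}
where the underlined bits were deleted. Neither node knows the positions of the deletions. The nodes communicate over an error-free link until node $B$ can reconstruct $X$.

For random files, a reliable protocol must exchange about $H(X|Y)$ bits. This paper studies the following question:
\begin{itemize}
\item How close to $H(X|Y)$ can a protocol come if it must be deterministic and run in polynomial time?
\end{itemize}

\subsection{Previous Work}
Venkataramanan, Zhang and Ramchandran \cite{VZR} gave an efficient interactive protocol for $o(n/\log n)$ edits in a file of length $n$.\footnote{Logarithms are to base $2$ unless written $\ln$.} For deletions at a small constant rate $\beta$, Ma, Ramchandran and Tse \cite{MRT} showed that $H(X|Y)=n(\beta\log\frac1\beta+O(\beta))$ and that Slepian--Wolf coding attains this rate, without an efficient construction.

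Our starting point is the theorem of Tabatabaei Yazdi and Dolecek \cite{TD}. For small $\beta$, their deterministic polynomial-time protocol exchanges at most $109\,n\beta\log\frac1\beta$ bits on average and has bit error probability $2^{-\Omega(n)}$. It aligns the files by means of short substrings called pivots. Sala {\em et al.} \cite{SSBD} extended the method to insertions and larger alphabets. Ni, Tauz, Gabrys and Dolecek \cite{NTGD} refined it and report the coefficient $28.5$. For $k$ worst-case edits, Haeupler \cite{Hae} gave a randomized protocol with $O(k\log\frac nk)$ bits, and deterministic protocols with $O(k\log^2\frac nk)$ bits appear in \cite{Hae,CJLW}. Tal {\em et al.} \cite{TPFV} showed that polar codes achieve the information rates of the deletion channel. Their problem is channel coding, in which the sender chooses the string that suffers the deletions.

If running time is ignored, interactive hashing synchronizes any pair of sources with $H+O(\sqrt H+s)$ bits and error probability $2^{-s}$, where $H=H(X|Y)$; see Braverman and Rao \cite{BR} and Kozachinskiy \cite{Koz}. Tyagi, Viswanath and Watanabe \cite{TVW} determined the second-order term when both files must be exchanged. For memoryless channels, polar codes \cite{Ari} with large random kernels come within $n^{1/2+\varepsilon}$ bits of the Shannon limit in polynomial time \cite{GRY,WD}.

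\subsection{Our Contribution}
We work in the model of \cite{TD}, but allow any $\beta\in(0,1)$. For every constant $c$, we give a deterministic polynomial-time protocol with block error probability $2^{-s}$ and average cost at most
\[
H(X|Y)+O(s)+n^{1/2-c/\log\log n}.
\]
The last term is smaller than $\sqrt n$ by more than any power of $\log n$. We also prove that no one-way protocol attains such a bound.

The proof has two main parts. First, we show that a known pivot of length $O(\log^2n)$ makes the two sides of $X$ almost independent given $Y$. This reduces synchronization to $O(\log^3n)$ problems on independent bits whose biases are known only to node $B$. Second, we solve such a problem with $o(\sqrt n)$ wasted bits, feedback included. As in large-kernel polar coding, we apply random linear maps recursively. The gain comes from sending the hash bits of many dependent blocks concurrently, on a staggered schedule.

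Section \ref{sec:main} states the results and describes the protocol. Sections \ref{sec:product} and \ref{sec:pivot} prove the two main ingredients. Section \ref{sec:time} discusses running time, and Section \ref{sec:end} states what remains open.

\section{Problem Setting and the Main Result}\label{sec:main}
\subsection{Preliminaries}
We write $X(i)$ for the $i$th bit of $X$ and $X(i,j)$ for the substring from position $i$ to position $j$. The file $X$ is uniform on $\{0,1\}^n$. Each bit survives independently with probability $\alpha=1-\beta$, and the surviving bits form $Y$. Let $J_i$ be the number of survivors among the first $i$ bits, and let $m=J_n=|Y|$. We put
\[
\imath=-\log P_{X|Y}(X|Y),\qquad\text{so that }\E\,\imath=H(X|Y).
\]
The binary entropy function is $h$. The {\em bias} of a random bit is $\Pr\{0\}-\Pr\{1\}$. If laws $P$ and $Q$ have total variation distance $\eta$, then
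\begin{equation}\label{eq:half}
P\{z:Q(z)<P(z)/2\}\le2\eta,
\end{equation}
since the $P$-mass of this set exceeds its $Q$-mass by at least half of the former.

In a protocol, the transcript so far determines which node sends the next bit and whether the protocol has ended. We write $L$ for the total number of bits sent and $\hat X$ for the output of node $B$. Throughout, $\beta$ is fixed and $n$ is sufficiently large in terms of all fixed constants.

\subsection{The Main Result}
\begin{thm}\label{thm:main}
Fix $\beta\in(0,1)$ and $c>0$, and let $D_n=n^{1/2-c/\log\log n}$. For every integer $1\le s\le n$ there is an explicit deterministic protocol, with running time polynomial in $n$, such that
\begin{enumerate}
\item $\Pr\{\hat X\ne X\}\le2^{-s}$;
\item $\E L\le H(X|Y)+O(s/\alpha)+D_n$;
\item $L\le\imath+O(s/\alpha)+D_n$ with probability at least $1-n^{-10}$.
\end{enumerate}
The constant in $O(s/\alpha)$ is absolute. For every fixed $\varepsilon>0$, the same holds with $D_n=n^{1/3+\varepsilon}$ and running time $\exp((\log n)^{O(1)})$.
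\end{thm}

The deletion pattern and the deleted bits determine $X$ from $Y$, so $H(X|Y)\le n(h(\beta)+\beta)$. For $\beta\le\frac12$, the choice $s=\lceil\beta n\rceil$ therefore gives block error probability at most $2^{-\beta n}$ with $n\beta\log\frac1\beta+O(n\beta)$ bits.

The next theorem shows how little room is left. Its first part is standard. Both parts are proved in Appendix II.

\begin{thm}\label{thm:converse}
Consider any protocol with error probability at most $\epsilon$. It may use shared randomness and unlimited computation.
\begin{enumerate}
\item We have $\E L\ge H(X|Y)-\epsilon n-1$. Moreover, $\Pr\{L\le\imath-t\}\le\epsilon+2^{-t}$ for all $t>0$.
\item If only node $A$ sends bits and $\epsilon=2^{-s}$ with $4\log n\le s\le n$, then $\E L\ge H(X|Y)+c_\beta\sqrt{ns}$, where $c_\beta>0$ depends only on $\beta$.
\end{enumerate}
\end{thm}

The two theorems also cover a hard limit on communication. Suppose that some protocol has error probability $\epsilon$ and never sends more than $L_0$ bits. Then $\Pr\{\imath\ge L_0+10\log n\}\le\epsilon+n^{-10}$. Our protocol with $s=\lceil10\log n\rceil$, cut off after $L_0+D_n+O(\log n)$ bits, has error probability at most $\epsilon+3n^{-10}$. Thus determinism and polynomial time cost nothing at order $\sqrt n$.

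\subsection{Synchronization Protocol}
Let $c_0$ be a large absolute constant, and let $\lambda$ be the least integer of the form $2\cdot3^j$ with $\lambda\ge c_0\log n$. Binary fields of such degrees are explicit, because $x^{2\cdot3^j}+x^{3^j}+1$ is irreducible over $\F_2$ \cite{vL}. A quantity is {\em negligible} if it is at most $n^{O(1)}2^{-\lambda/4}$, with an absolute exponent that does not depend on $c_0$. We choose $c_0$ so that the final negligible failure probability is at most $n^{-10}$.

Let $C$ be another large absolute constant. For a power of two $\delta$ with $C^3\lambda\le\delta\le(\log n)^{O(1)}$, define
\begin{equation}\label{eq:par}
\Lambda=\frac{\delta^2}{C\lambda},\qquad
N=\Big\lfloor\frac{\delta\Lambda}{C}\Big\rfloor,\qquad
\gamma=\frac{\log3\delta}{\log N}.
\end{equation}
Then $9\delta^2\le N\le\delta^3$, so $\frac13<\gamma\le\frac12$.

A {\em product law} is the law of a vector of independent bits whose biases are multiples of $2^{-\lambda}$. The main subroutine transmits a sample from such a law.

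\begin{thm}\label{thm:product}
There are an integer $\Delta$ with $n^\gamma\le\Delta\le\delta^{O(1)}n^\gamma$ and a protocol with a shared uniform seed of $\Delta$ bits that has the following property. Let $q$ be a product law on $d\le n$ bits. Both nodes know $d$, node $B$ knows $q$, and node $A$ holds $Z\sim q$, independent of the seed. Except with negligible probability, node $B$ outputs $Z$ and at most $-\log q(Z)+\Delta$ bits are exchanged. On every input, the protocol takes time $2^{O(\Lambda)}$ and sends $O(n^2)$ bits.
\end{thm}

The synchronization protocol consists of three modules.

\begin{enumerate}
\item {\em Seeding module.} Let $f$ be the least integer of the form $2\cdot3^j$ with $f\ge s+\log n$. Put $s_0=\Delta+f$ and $s_1=\lceil2/\alpha\rceil s_0$. If $s_1\ge n$, node $A$ sends $X$ and the protocol ends. Otherwise it sends $X(1,s_1)$. The first $\Delta$ bits serve as the seed for Theorem \ref{thm:product}, and the next $f$ bits name an element $u\in\F_{2^f}$. Taking random bits from the input is a known derandomization device; see, e.g., \cite{GW}.

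Node $B$ discards the first $s_0$ bits of $Y$ and keeps only
\[
Y^\circ=\big(m,\,Y(s_0+1,m)\big).
\]
The $j$th bit of $Y$ comes from position $j$ or later in $X$. Hence $X(1,s_0)$ is independent of $(Y^\circ,X(s_0+1,n))$.

\item {\em Recovery module.} Cut $X(s_1+1,n)$ into consecutive {\em pivots} $P_1,P_2,\dots$ of length $w=\ell\lceil\log^2n\rceil$; the last may be shorter. The constant $\ell=\ell(\beta)$ comes from Theorem \ref{thm:pivot} below. There is one round for each $v=\lfloor\log n\rfloor,\dots,1,0$ and, within each $v$, for each $i=1,\dots,w$. Round $(v,i)$ recovers the $i$th bit of every pivot whose index is an odd multiple of $2^v$.

For each bit of the round, node $B$ computes its conditional bias given $Y^\circ$, $X(s_0+1,s_1)$ and the bits obtained in earlier rounds. It uses bias $0$ if these data are inconsistent. Rounding the biases gives a product law $q$. The nodes then run the protocol of Theorem \ref{thm:product}, with the same seed in all rounds.

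\item {\em Verification module.} Node $A$ regards $X(s_1+1,n)$ as a polynomial over $\F_2$ and sends its value at $u$. Node $B$ reports whether its own estimate has the same value. If it does not, node $A$ sends all of $X$.
\end{enumerate}

The recovery module treats the bits of a round as independent. The following theorem justifies this.

\begin{thm}\label{thm:pivot}
For every $\beta\in(0,1)$ there is an integer $\ell$ with the following property. Let $w=\ell\lceil\log^2n\rceil$, let $s_1\le a\le n-w$, and put $P=X(a+1,a+w)$. Then
\[
I\big(X(1,a);X(a+w+1,n)\,\big|\,Y^\circ,P\big)\le2^{-\Omega(\log^2n)},
\]
where the implied constant depends only on $\beta$.
\end{thm}

We now use Theorems \ref{thm:product} and \ref{thm:pivot} to count the transmitted bits.

\begin{lm}\label{lm:count}
Except with negligible probability, the recovery module finds $X(s_1+1,n)$ and exchanges at most $\imath+s_0+O(w\Delta\log n)$ bits.
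\end{lm}
\begin{proof}
We analyze each round with the true bits of the earlier rounds supplied to node $B$, and then take a union bound. Let $Z=(Z(1),\dots,Z(d))$ be the bits of the round, from left to right, and let $\mathcal K$ be the data on which node $B$ conditions.

Between two odd multiples of $2^v$ lies a multiple of $2^{v+1}$. Thus a full pivot, contained in $\mathcal K$, separates $Z(j)$ from $Z(1,j-1)$. By the chain rule, the mutual information in Theorem \ref{thm:pivot} is an upper bound on that between any left bits and any right bits, conditioned on further bits from both sides. Hence
\[
\sum_jI\big(Z(j);Z(1,j-1)\,\big|\,\mathcal K\big)\le n2^{-\Omega(\log^2n)}.
\]
The left side is the expected divergence of $P_{Z|\mathcal K}$ from the product of its marginals. Rounding moves that product by at most $n2^{-\lambda}$ in total variation. By Pinsker's inequality, the expected distance between $P_{Z|\mathcal K}$ and $q$ is negligible.

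The seed is independent of $(Z,\mathcal K)$. By Theorem \ref{thm:product} and \eqref{eq:half}, except with negligible probability the round succeeds at a cost of at most $-\log P_{Z|\mathcal K}(Z|\mathcal K)+1+\Delta$ bits.

There are $O(w\log n)$ rounds. The product of their conditional probabilities is the conditional probability of $X(s_1+1,n)$ given $Y^\circ$ and $X(s_0+1,s_1)$. It is at least
\[
P_{X,Y|Y^\circ}(X,Y|Y^\circ)=2^{-\imath}P_{Y|Y^\circ}(Y|Y^\circ)\ge2^{-\imath-s_0},
\]
because $Y$ is uniform given its length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The element $u$ is independent of $X(s_1+1,n)$ and its estimate. A wrong estimate therefore passes verification with probability at most $n2^{-f}\le2^{-s}$. This proves part 1.

By Lemma \ref{lm:count}, with probability at least $1-n^{-10}$,
\[
L\le\imath+O(s/\alpha)+(\log n)^{O(1)}n^\gamma.
\]
This bound also holds when $s_1\ge n$. Since $L\le n^3$ always, it holds in expectation as well.

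It remains to choose $\delta$. Let $K\ge C^3$ be a constant and take $K\lambda\le\delta<2K\lambda$. Then $\log N=(2+o(1))\log\log n$, and
\[
\gamma=\frac12-\frac{\log(N/(9\delta^2))}{2\log N}
\le\frac12-\frac{\log(K/(10C^2))}{(4+o(1))\log\log n}.
\]
If $K$ is large in terms of $c$, then $(\log n)^{O(1)}n^\gamma\le D_n$. Also $\Lambda=O(\log n)$, so the running time is polynomial (Section \ref{sec:time}).

For the last assertion, take $\delta=\Theta(\log^kn)$ with $k$ a large constant. Then $\gamma\to k/(3k-1)<\frac13+\varepsilon$ and $\Lambda=O(\log^{2k-1}n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:product}}\label{sec:product}
{\em Overview:} Consider random parity checks of a vector of entropy $H$. To node $B$, the first checks look uniform, the checks well after the $H$th are predictable, and the change takes place in a short window. For a single vector, node $B$ can announce $H$ and ask for slightly more than $H$ checks. This wastes $O(\delta)$ bits per vector, so we need to make the number of vectors small.

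We work with sequences of vectors, called streams. We replace a stream by the parity checks of its vectors, timed so that their windows occur in order, about $\delta$ steps apart. The stream becomes $3\delta$ times longer. In return, on average only $O(1)$ of its bits in every $\delta$ steps are far from both uniform and predictable.

We then merge $N$ such streams. The change in entropy from one step to the next fluctuates by about $\sqrt{N/\delta}$. Only this change affects the order of the windows at the next level; the entropy itself may fluctuate much more. We can therefore take $N$ of order $\delta^3/\lambda$, which exceeds $(3\delta)^2$.

\subsection{Hashing One Vector}
For a bias $b$, define its {\em softness} and {\em redundancy} by
\[
\sigma(b)=|b|^{3/2}(1-|b|)^{1/2},\qquad r(b)=1-h\Big(\frac{1+b}2\Big).
\]
For a product law $q$ on $\F_2^d$, let $\sigma(q)$ and $r(q)$ be the sums over its coordinates. Thus $r(q)=d-H(q)$.

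A fixed numerical routine computes an integer $\tilde H(q)\in[0,d]$ within $1$ of $H(q)$, and an estimate of $\sigma(q)$ within $1$. We call $q$ {\em admissible} if this estimate is at most $\Lambda$. Hence $\sigma(q)\le\Lambda/2$ implies admissibility, and admissibility implies $\sigma(q)\le2\Lambda$. In this subsection $d+\delta\le n$, and at most $n$ parity checks are used.

\begin{lm}\label{lm:compute}
Let $q$ be admissible, let $Z\sim q$, and fix vectors $g_1,\dots,g_i,g$. Let $b$ be the conditional bias of $g\cdot Z$ given $g_1\cdot Z,\dots,g_i\cdot Z$. From $q$, the vectors and these $i$ bits, one can compute in time $2^{O(\Lambda)}$ a multiple $\tilde b\in[-1,1]$ of $2^{-\lambda}$ such that $\E|\tilde b-b|\le2^{2-\lambda}$.
\end{lm}
\begin{proof}
See Appendix I.
\end{proof}

We use the small-bias vectors of Alon {\em et al.} \cite{AGHP}. Choose $x,y\in\F_{2^\lambda}$ uniformly and let $g(j)=\langle x^{j-1},y\rangle$, where the inner product is taken in a fixed basis over $\F_2$. For $z\in\F_2^d$, the product $g\cdot z$ uses the first $d$ coordinates of $g$. The expectation $\E(-1)^{g\cdot z}$ is the probability that $\sum_jz(j)x^{j-1}=0$. So for $z\ne0$,
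\begin{equation}\label{eq:bias}
0\le\E(-1)^{g\cdot z}\le\eta:=n2^{-\lambda}.
\end{equation}
A {\em hash} is a sequence $g_1,g_2,\dots$ of independent vectors of this kind. The {\em hash bits} of $Z$ are $U_i=g_i\cdot Z$.

For admissible $q$, put
\[
i_-=\max\{0,\tilde H(q)-\delta/4\},\qquad i_+=\tilde H(q)+\delta/4.
\]
The {\em basic predictor} reads $U_1,U_2,\dots$ and announces a bias $\tilde b_i$ before reading $U_i$:
\begin{itemize}
\item For $i\le i_-$, it announces $0$.
\item For $i_-<i\le i_+$, it announces the value given by Lemma \ref{lm:compute}.
\item After reading $U_{i_+}$, it applies Lemma \ref{lm:compute} to each unit vector and uses the signs of the results to form an estimate $\hat Z$. For $i>i_+$ it announces $(-1)^{g_i\cdot\hat Z}$.
\end{itemize}
A string is {\em drawn from} the predictor if each bit is generated with the announced bias.

\begin{lm}\label{lm:vector}
Let $q$ be admissible, and let $Z\sim q$ be independent of the hash.
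\begin{enumerate}
\item With probability at least $1-2^{1-\lambda}$, we have $|-\log q(Z)-H(q)|\le\delta/8$.
\item Given the hash, $(U_i)$ can be coupled with a string drawn from the basic predictor so that the strings agree and $\hat Z=Z$, except with a probability whose average over the hash is negligible.
\item Let $r_i=r(\tilde b_i)$ for $i\ge1$ and $r_i=0$ for $i\le0$. Then $\E\sum_{i\ge1}\big(\sigma(\tilde b_i)+|r_i-r_{i-1}|\big)$ is bounded by an absolute constant that does not depend on $C$.
\end{enumerate}
\end{lm}
\begin{proof}
{\em Part 1.} Consider a coordinate of bias $b$ whose less likely value has probability $p>0$, and put $\nu=\ln\frac{1-p}p$. Its centered information, in nats, is $(I-p)\nu$, where $I$ indicates that value. For $|t|\le\frac14$,
\begin{align*}
\ln\E e^{t(I-p)\nu}&\le p(e^{t\nu}-1-t\nu)\\
&\le t^2p\nu^2e^{\nu/4}=O(t^2\sigma(b)).
\end{align*}
The last step uses $\nu=O(|b|)$ near $p=\frac12$ and $p^{3/4}\ln^2\frac1p=O(\sqrt p)$ near $p=0$. Chernoff's bound with $t=\pm32\lambda/\delta$ gives failure probability at most $2\exp(-4\lambda\ln2+O(\lambda/C))\le2^{1-\lambda}$.

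{\em Part 2.} Let $\mathcal T$ be the set of $z$ that satisfy the inequality in part 1. For the first $i_-$ bits we use the argument of the leftover hash lemma \cite{HILL}. Suppose $i_->0$, and let $\mu$ be the image of the restriction of $q$ to $\mathcal T$ under the first $i_-$ checks. By \eqref{eq:bias},
\[
\E\sum_y\mu(y)^2\le\max_{z\in\mathcal T}q(z)+q(\mathcal T)^2\Big(\frac{1+\eta}2\Big)^{i_-}.
\]
By Cauchy--Schwarz, the expected $\ell_1$ distance between $\mu$ and $q(\mathcal T)$ times the uniform law is at most $(2^{1-\delta/8}+(1+\eta)^n-1)^{1/2}$. This and $1-q(\mathcal T)$ are negligible. The bits with $i_-<i\le i_+$ can then be coupled one at a time, by Lemma \ref{lm:compute}.

Let $\theta_i$ be the posterior probability of the true vector $Z$ given the hash and $U_1,\dots,U_i$. Put $V_i=(1-\theta_i)/\theta_i$. Thus $q(Z)V_i$ is the total mass of the wrong vectors that pass the first $i$ checks. By \eqref{eq:bias},
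\begin{equation}\label{eq:odds}
\E[V_{i+1}\mid Z,g_1,\dots,g_i]\le\frac{1+\eta}2V_i.
\end{equation}
Since $V_0\le1/q(Z)$, we get $\E[1-\theta_{i_+}\mid Z]\le2^{2-\delta/8}$ for $Z\in\mathcal T$. A coordinate of $\hat Z$ can be wrong only if $2(1-\theta_{i_+})+|\tilde b-b|\ge1$, where $b$ and $\tilde b$ are its exact and computed biases. By Markov's inequality and a union bound, $\Pr\{\hat Z\ne Z\}$ is negligible. If $\hat Z=Z$, all later bits agree too.

{\em Part 3.} Put $\phi_i=\sqrt{\theta_i(1-\theta_i)}=\sqrt{V_i}/(1+V_i)$. The function $F(x)=\sqrt x/(1+\sqrt x)$ is increasing and concave, with values in $[0,1)$, and
\[
F(x)-F\Big(\frac{9x}{16}\Big)\ge\frac{\sqrt x}{4(1+\sqrt x)^2}\ge\frac{\sqrt x}{8(1+x)}.
\]
By \eqref{eq:odds} and Jensen's inequality, $\E F(V_i)-\E F(V_{i+1})\ge\E\phi_i/8$. Hence
\begin{equation}\label{eq:phi}
\sum_{i\ge0}\E\phi_i\le8.
\end{equation}

Let $b_i$ be the exact conditional bias of $U_i$, and let $G_i$ indicate the event $\theta_{i-1}>\frac12$. The sequence $\theta_i$ is nondecreasing, and so is $G_i$. Define $e(b,0)=|b|^{3/2}$ and $e(b,1)=(1-|b|)^{1/2}$. We claim that
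\begin{equation}\label{eq:e}
\E\,e(b_i,G_i)\le4\E\phi_{i-1}+\eta^{3/4}.
\end{equation}
If $G_i=1$, then $1-|b_i|\le2(1-\theta_{i-1})\le4\phi_{i-1}^2$. So this event contributes at most $2\E\phi_{i-1}$.

For the event $G_i=0$, condition on the first $i-1$ hash vectors and hash bits. Let $\pi$ be the posterior law of $Z$, and let $\pi^*$ be its largest mass. If $\pi^*>\frac12$, the event has conditional probability $1-\pi^*$, while the conditional mean of $\phi_{i-1}$ is at least $\pi^*\sqrt{\pi^*(1-\pi^*)}\ge(1-\pi^*)/2$. If $\pi^*\le\frac12$, use $b_i=\sum_z\pi(z)(-1)^{g_i\cdot z}$ and \eqref{eq:bias}. The conditional mean of $|b_i|^{3/2}$ is at most
\[
\Big(\sum_z\pi(z)^2+\eta\Big)^{3/4}\le\sum_z\pi(z)^{3/2}+\eta^{3/4}.
\]
The last sum is the conditional mean of $\sqrt{\theta_{i-1}}$, and here $\sqrt{\theta_{i-1}}\le2\phi_{i-1}$. This proves \eqref{eq:e}.

Next, $e(\tilde b_i,G_i)\le e(b_i,G_i)+2|\tilde b_i-b_i|^{1/2}$. By \eqref{eq:phi}, \eqref{eq:e} and Lemma \ref{lm:compute}, the sum $S=\sum_{i_-<i\le i_+}e(\tilde b_i,G_i)$ has $\E S\le33$.

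For $G\in\{0,1\}$ we have $\sigma(b)\le e(b,G)$. The standard bounds $1-b^2\le h(\frac{1+b}2)\le\sqrt{1-b^2}$ give $|r(b)-G|\le2e(b,G)$. Finally, $r_i=0$ for $i\le i_-$, $r_i=1$ for $i>i_+$, and $\sigma(\tilde b_i)=0$ in both ranges. Since $G_i$ is monotone, the sum in part 3 is at most $1+5S$.
\end{proof}

\subsection{Streams and Their Schedule}
A {\em stream} of length $T$ is a sequence of {\em frames} $Z_t\in\F_2^{d_t}$, $1\le t\le T$, together with a {\em predictor}. The predictor is an algorithm that reads the frames in order and announces a product law $q_t$ before reading $Z_t$. Node $A$ holds the frames, node $B$ holds the predictor, and both know the widths $d_t$.

The stream {\em follows its predictor} if $q_t$ is the conditional law of $Z_t$ given the earlier frames. Its {\em information} is $\sum_t-\log q_t(Z_t)$. Put $R_t=r(q_t)$ and $R_0=0$. A realization of a family of streams of the same length is {\em regular} if
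\begin{itemize}
\item every announced law is admissible, and
\item for each $t$, the increments $R_t-R_{t-1}$ of any two streams differ by at most $\delta/8$.
\end{itemize}
We use three operations on streams.

{\em Direct transmission.} For $t=1,\dots,T$, node $B$ sends $\tilde H(q_t)$ and node $A$ replies with the first $\tilde H(q_t)+\delta/4$ hash bits of $Z_t$. Node $B$ forms $\hat Z_t$ and feeds it to the predictor. If $q_t$ is not admissible, it takes $\hat Z_t=0$. Afterwards both nodes know the integers $d_t-\tilde H(q_t)$, which we call the {\em profile} of the stream.

{\em Staggering.} This operation uses a hash, a delay $\rho\in\{0,\dots,\delta-1\}$, and the profile $R_1^*,\dots,R_T^*$ of another stream. Put
\[
a_t=d_t-R_t^*-\delta t-\rho,\qquad T'=3\delta T.
\]
Schedule the $i$th hash bit of $Z_t$ at time $i-a_t$, for $i\ge1$. Node $A$ sends the bits scheduled at times $\tau\le0$ as they are; we call them {\em clear bits}. For $1\le\tau\le T'$, the bits scheduled at time $\tau$ form frame $\tau$ of a new stream. Later bits are not used. Each new frame has at most $T$ bits, and both nodes know its width.

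To define the new predictor, put $\tau_0=\rho$ and
\begin{equation}\label{eq:center}
\tau_t=\tilde H(q_t)-a_t=\delta t+\rho+R_t^*-\big(d_t-\tilde H(q_t)\big).
\end{equation}
The {\em window} of frame $t$ is the time interval $(\tau_t-\delta/4,\tau_t+\delta/4]$. Frame $t$ is {\em on time} if all earlier frames are on time, $q_t$ is admissible, and
\[
|\tau_t-\tau_{t-1}-\delta|\le\delta/4.
\]
The windows of the frames that are on time lie in $[1,T']$, in increasing order, with gaps of at least $\delta/4$.

The new predictor knows the clear bits and handles the old frames in order. Once it has $\hat Z_1,\dots,\hat Z_{t-1}$, it obtains $q_t$ from the old predictor. If frame $t$ is on time, it runs the basic predictor on the hash bits of $Z_t$. This yields $\hat Z_t$ at the end of the window. If frame $t$ is not on time, it announces bias $0$ for all hash bits of this frame and of all later frames. Hash bits of frames that it has not yet reached also receive bias $0$.

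The procedure is causal, because a frame that is on time is reached before its window opens, and the basic predictor announces $0$ before the window. We also assign bias $0$ to every clear bit, as the basic predictor does.

{\em Merging.} Streams of equal length are merged by concatenating their frames at each time and taking the product of the announced laws.

\subsection{One Level of the Recursion}
A {\em level} takes $M\ge1$ streams of length $T$ and proceeds as follows.
\begin{enumerate}
\item Write $M=NM'+M''$ with $1\le M''\le N$. Transmit the first $M''$ streams directly, using one hash. Let $R^*$ be the profile of the first stream. If $M'=0$, stop.
\item Divide the other streams into $N$ classes of size $M'$, each indexed by $\mathbb Z_{M'}$. For each class $j$, choose a hash, a uniform delay and a uniform shift $k_j\in\mathbb Z_{M'}$, all independently. Stagger every stream of the class with that hash and delay, and with the profile $R^*$.
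\item For each $k\in\mathbb Z_{M'}$, merge the $N$ staggered streams obtained by taking index $k+k_j$ from class $j$.
\end{enumerate}
This produces $M'$ new streams of length $3\delta T$.

The {\em output} of the level consists of the clear bits and the new streams. In the {\em ideal output}, given the random choices and the directly transmitted streams, the clear bits are uniform; given these bits too, the new streams are independent and follow their predictors.

\begin{lm}\label{lm:level}
Fix the predictors of $M\le n$ streams of length $T\le\sqrt n$ and widths at most $NT$. Suppose that the streams are independent and follow their predictors. Let $p$ be the probability that the family is not regular. The output and the ideal output can be coupled so that the following hold, except with probability $O(p)$ plus a negligible amount.
\begin{enumerate}
\item The outputs coincide, and the direct transmissions are correct. When fed the new streams, the new predictors recover all frames of the other old streams.
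\item The number of bits sent in the level, plus the total information of the new streams, exceeds the total information of the old streams by at most $O(N\delta T)$.
\item The new family is regular.
\end{enumerate}
\end{lm}
\begin{proof}
All widths and numbers of hash bits are $O(NT)=o(n)$, so Lemma \ref{lm:vector} applies. By its first two parts, except with probability $p$ plus a negligible amount, the family is regular, the direct transmissions are correct, and each costs at most its information plus $O(\delta T)$. In that event, \eqref{eq:center}, evaluated on the true frames, gives
\[
|\tau_t-\tau_{t-1}-\delta|\le\delta/8+4\le\delta/4
\]
in every staggered stream. So all frames are on time.

Now condition on the directly transmitted streams and their hash. This fixes $R^*$. It does not change the law of the other streams or of the random choices for the classes.

{\em Part 1.} The probability of an ideal output is the product, over its bits, of the announced probabilities. The bias announced for a hash bit of $Z_t$ is a function of the hash bits of the earlier frames and the earlier hash bits of $Z_t$. We may therefore generate the ideal output one old frame at a time, rather than in order of time.

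Suppose that the outputs agree on frames $1,\dots,t-1$ of a stream and that these frames were estimated correctly. Then the predictor uses the true $q_t$. Given the true earlier frames, $Z_t$ has law $q_t$ and is independent of the hash. These frames also determine whether frame $t$ is on time. If it is, extend the coupling by part 2 of Lemma \ref{lm:vector}. After a failure, or at a frame that is not on time, complete the ideal output with independent randomness. A union bound over the at most $n^2$ frames proves part 1.

{\em Part 2.} Fix the random choices for the classes. Let $P$ and $Q$ be the laws of the output and the ideal output. By part 1, their expected total variation distance is $O(p)$ plus a negligible amount.

The output $o$ is a function of the old streams that were staggered, so $-\log P(o)$ is at most their total information. On the other hand, $-\log Q(o)$ equals the number of clear bits plus the information of the new streams. By \eqref{eq:half}, $-\log Q(o)\le-\log P(o)+1$ outside an event of the permitted probability. Adding the cost of at most $N$ direct transmissions proves part 2.

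{\em Part 3.} We analyze the predictions that result when the old predictors are fed the true frames. On the event in part 1, these are the actual predictions.

For one staggered stream, let $\zeta_\tau$ be the softness of the law announced at time $\tau$. Let $\xi_\tau$ be the change in its redundancy from time $\tau-1$ to time $\tau$. Set both to $0$ for $\tau\le0$. An old frame contributes to these quantities only if it is on time, and only during its window or the step after it. These intervals are disjoint. Hence $0\le\zeta_\tau\le1$ and $|\xi_\tau|\le1$.

Changing the delay translates both sequences in time and does not affect which frames are on time. Averaging over the delay thus amounts to averaging over $\delta$ consecutive times at delay $0$. At most three of the intervals above meet these times. Whether the interval of frame $t$ is among them is determined by the earlier frames. By part 3 of Lemma \ref{lm:vector},
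\begin{equation}\label{eq:sparse}
\E\big(\zeta_\tau+|\xi_\tau|\big)=O(1/\delta).
\end{equation}

Fix a new stream and a time $\tau$. Its redundancy increment is a sum of $N$ variables $\xi_\tau$, one from each class. They are independent, since different classes have independent streams, hashes, delays and shifts. The term from class $j$ comes from a uniformly random member of that class. Consequently, the mean of the sum is the same for every new stream.

By \eqref{eq:sparse}, the variance of the sum is $O(N/\delta)=O(\Lambda/C)$. Bernstein's inequality bounds the probability of a deviation greater than $\delta/16$ by
\[
2\exp\big(-\Omega(\min\{\delta,C\delta^2/\Lambda\})\big)=2\exp(-\Omega(C^2\lambda)).
\]
Similarly, the softness is a sum of $N$ independent variables in $[0,1]$ with mean $O(\Lambda/C)\le\Lambda/4$. It exceeds $\Lambda/2$ with probability at most $\exp(-\Omega(\Lambda))$. For large $C$ both bounds are negligible. A union bound over the new streams and the times proves part 3.
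\end{proof}

\subsection{Completing the Proof}
Regard each coordinate of $Z$ as a stream of length $1$. These streams are independent, follow their predictors, and always form a regular family. Their total information is $-\log q(Z)$. Apply levels, each with its own part of the seed, until no stream remains.

Level $k\ge0$ has at most $n/N^k$ streams, of length $T_k=(3\delta)^k$. It is reached only if $N^k\le n$. Thus $k\le\log n$ and $T_k\le n^\gamma\le\sqrt n$. The widths are at most $NT_k$.

Apply Lemma \ref{lm:level} to level $0$, then to its ideal output, and so on. In each application, condition on the earlier random choices, directly transmitted streams and clear bits; these determine the predictors. The bound in the lemma is linear in $p$, so it can be averaged over this conditioning. The failure probabilities $p_k$ therefore satisfy
\[
p_k\le O(p_{k-1})+\text{a negligible amount},\qquad p_{-1}=0.
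\]
An absolute constant raised to the power $\log n$ is $n^{O(1)}$, so $\sum_kp_k$ is negligible.

If no failure occurs, node $B$ recovers every directly transmitted stream and, through the predictors, all streams from which it was built. It thus recovers $Z$. Part 2 of Lemma \ref{lm:level} telescopes, and the total cost is at most
\[
-\log q(Z)+\sum_kO(N\delta T_k)\le-\log q(Z)+\delta^{O(1)}n^\gamma.
\]

Level $k$ uses $N+1$ hashes, each with $O(NT_k)$ vectors, and each vector takes $2\lambda$ seed bits. A delay takes $\log\delta$ bits. A shift is obtained by reducing a $\lambda$-bit integer modulo $M'$, which changes all probabilities negligibly. The seed length is therefore at most $\delta^{O(1)}n^\gamma$.

There are at most $\sum_kn(3\delta/N)^k\le2n$ frames in all. Each accounts for $O(n)$ transmitted bits and $O(n)$ applications of Lemma \ref{lm:compute}. Every predictor is run once, without backtracking, and Lemma \ref{lm:compute} is applied only to admissible laws. Since $\Lambda\ge\log n$, the total time is $2^{O(\Lambda)}$. This proves Theorem \ref{thm:product}.\hfill$\square$

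\section{Proof of Theorem \ref{thm:pivot}}\label{sec:pivot}
\subsection{Information Carried by a Block}
Let $I_n=I(X;Y)$ for files of length $n$. We need the fact that $I_n$ grows linearly for every $\beta<1$, which is due to Jeong and Pernice \cite{JP}. We include a short proof of the form we use. It compares block sums, an idea used for alignment by Holden, Pemantle, Peres and Zhai \cite{HPPZ}.

\begin{lm}\label{lm:positive}
There is an integer $\ell=\ell(\beta)$ such that $\kappa:=I_\ell-H(J_\ell)>0$. Moreover, $I_n\ge\lfloor n/\ell\rfloor\kappa-\log(\ell+1)$.
\end{lm}
\begin{proof}
Consider a file of length $\ell=k^4$, cut into $k$ pieces of length $v=k^3$. Write bits as signs $\pm1$. Let $S_j$ be the sum of piece $j$. Let $S'_j$ be the sum of $Y$ over those of its positions that lie in $((j-1)\alpha v,j\alpha v]$.

The value $\E[S_jS'_j]$ is the expected number of these positions that come from piece $j$. Since $\E|J_i-\alpha i|\le k^2/2$ for $i\le\ell$,
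\[
\E[S_jS'_j]\ge\alpha v-1-k^2,\qquad\E[S_j'^2]\le\alpha v+1.
\]
We have $\E e^{tS_j}\le e^{vt^2/2}$ for all $t$. So $\exp((S_jS'_j-S_j'^2/2)/v)$ has mean at most $1$ under the product of the marginals. The Donsker--Varadhan inequality gives $I(S_j;S'_j)\ge\alpha/2-O(1/k)$ nats. The pieces are independent, so $I_\ell\ge\sum_jI(S_j;S'_j)$. For large $k$ this exceeds $\log(k^4+1)\ge H(J_\ell)$.

For the second claim, cut a file of length $n$ into blocks of length $\ell$ and a remainder. Revealing the number of survivors in each part reveals the separate outputs of the parts. It raises the mutual information by at most the entropy of these numbers.
\end{proof}

\subsection{Two Alignments Meet Inside a Pivot}
We first describe the posterior law. Given $Y^\circ$, the path $(J_0,\dots,J_n)$ is uniform among the paths from $0$ to $m$ with steps $0$ and $1$. Given also the path, the bits of $X$ are independent. We have $X(i)=Y(J_i)$ if $J_i>\max\{J_{i-1},s_0\}$, and otherwise $X(i)$ is uniform.

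Thus, given $Y^\circ$, the sequence $(J_i,X(i))$ is a Markov chain. Its part up to time $i$ and its part after time $i$ are independent given $J_i$. This remains true after conditioning on the pivot $P=X(a+1,a+w)$.

Given $(Y^\circ,P)$, let $(J',X')$ be an independent copy of $(J,X)$.

\begin{lm}\label{lm:meet}
The probability that $J_i\ne J'_i$ for all $a\le i\le a+w$ is $2^{-\Omega(\log^2n)}$.
\end{lm}
\begin{proof}
For a path $\pi=(\pi_a,\dots,\pi_{a+w})$, let $\mu(\pi)$ be its probability given $m$. When $\mu(\pi)>0$, put
\[
W(\pi)=\prod_i2\cdot\mathbf1\{X(i)=Y(\pi_i)\},
\]
where $i$ runs over the positions of the pivot with $\pi_i>\max\{\pi_{i-1},s_0\}$. The posterior probability of $\pi$ given $(Y^\circ,P)$ is $\mu(\pi)W(\pi)/\mathcal Z$, where $\mathcal Z=\sum_\pi\mu(\pi)W(\pi)$. Let $\mathcal Z_0$ be the same sum over the paths that never meet $J$. The probability to be bounded is $\E[\mathcal Z_0/\mathcal Z]$.

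We first show that $\E\mathcal Z_0\le1$. Condition on $J$, which leaves $X$ uniform, and fix a path $\pi$ that never meets $J$. Each constraint in $W(\pi)$ has the form $X(i)=X(\varphi(i))$, where $\varphi(i)$ is the position of the $\pi_i$th survivor. The map $\varphi$ is strictly increasing on its domain. It has no fixed point, since $\varphi(i)=i$ would give $J_i=\pi_i$. So it has no periodic point, and the edges $\{i,\varphi(i)\}$ form disjoint paths. The constraints are therefore linearly independent over $\F_2$, and $\E[W(\pi)\mid J]=1$. Summing with the weights $\mu(\pi)$ gives $\E\mathcal Z_0\le1$.

Next we bound $\mathcal Z$ from below. Since $\E J_a\ge2s_0$ and $s_0\ge n^{1/3}$, Chernoff's bound gives $J_a\ge s_0$ except with probability $\exp(-\Omega(n^{1/3}))$. Assume that $J_a\ge s_0$. Cut the pivot into $k=\lceil\log^2n\rceil$ blocks $X_1,\dots,X_k$ of length $\ell$, with outputs $Y_1,\dots,Y_k$. Keep in $\mathcal Z$ only the paths that agree with $J$ at all block boundaries. Since the probability of the observed length $m$ is at most $1$, this gives
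\[
\mathcal Z\ge F_1F_2\prod_{j=1}^k2^{|Y_j|}P_{Y_j|X_j}(Y_j|X_j).
\]
Here $F_1$ and $F_2$ are the unconditional probabilities of the realized values of $J_a$ and $J_n-J_{a+w}$.

The logarithms of the $k$ factors are independent, identically distributed and bounded in terms of $\beta$. Since $Y_j$ is uniform given its length, their mean is
\[
\E|Y_j|-H(Y_j|X_j)=I_\ell-H(J_\ell)=\kappa.
\]
By Hoeffding's inequality, their sum is at least $\kappa k/2$ except with probability $2^{-\Omega(k)}$. Each of $F_1,F_2$ is smaller than $2^{-\kappa k/8}$ with probability at most $(n+1)2^{-\kappa k/8}$. Hence $\mathcal Z\ge2^{\kappa k/4}$ except with probability $2^{-\Omega(k)}$. As $\mathcal Z_0\le\mathcal Z$, we conclude that
\[
\E[\mathcal Z_0/\mathcal Z]\le2^{-\Omega(k)}+2^{-\kappa k/4}\E\mathcal Z_0=2^{-\Omega(k)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pivot}]
Condition on $(Y^\circ,P)$. Follow $(J,X)$ up to the first time in $[a,a+w]$ at which $J$ meets $J'$, and follow $(J',X')$ afterwards. If they do not meet, follow $(J,X)$ throughout. By the Markov property, the result has the law of $(J,X)$.

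When the paths meet, the two sides of the resulting file are $X(1,a)$ and $X'(a+w+1,n)$. The law of this pair is the product of the laws of the two sides. So the total variation distance $\epsilon$ between the joint law of the two sides and this product is at most the conditional probability of not meeting.

Two laws on at most $2^n$ points at distance $\epsilon$ have entropies within $n\epsilon+h(\epsilon)$, by Fano's inequality applied to an optimal coupling. The mutual information is the difference of these two entropies. Averaging, and using Lemma \ref{lm:meet} and the concavity of $h$, completes the proof.
\end{proof}

\section{Implementation}\label{sec:time}
The seeding and verification modules use only field arithmetic. In the recovery module, node $B$ needs conditional biases in the Markov chain of Section \ref{sec:pivot}, given some of the bits $X(i)$. The chain has $O(n)$ states at each time. Its transition probabilities are ratios of integers of size $O(n)$: from $J_i=j$, the path rises with probability $(m-j)/(n-i)$. The forward--backward algorithm computes all the biases exactly in polynomial time.

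The remaining work consists of $O(\log^3n)$ calls to Theorem \ref{thm:product}. The total time is therefore $2^{O(\Lambda)}=2^{O(\delta^2/\log n)}$, which is polynomial for $\delta=O(\log n)$. No code has to be found by search, and $\beta$ enters only through the integers $\lceil2/\alpha\rceil$ and $\ell$. The degree of the polynomial is large and grows with $c$, and we make no claim of practical efficiency.

\section{Conclusions}\label{sec:end}
At every deletion rate, a deterministic polynomial-time protocol can synchronize a random file with error probability $2^{-s}$ using $H(X|Y)+O(s)+o(\sqrt n)$ bits. For $4\log n\le s=o(n)$, every one-way protocol has an excess of strictly larger order.

We have not determined the optimal order of the additive term. For polynomially small error, Theorem \ref{thm:converse} does not exclude a polylogarithmic excess. Our bounds are $n^{1/2-c/\log\log n}$ in polynomial time and $n^{1/3+\varepsilon}$ in quasi-polynomial time. An exponent bounded below $\frac12$ in polynomial time is not obtained here. In our construction, keeping the windows in order requires $\delta$ to be of order at least $\sqrt{\Lambda\log n}$, while Lemma \ref{lm:compute} takes time exponential in $\Lambda$.

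\section*{Appendix I}
We prove Lemma \ref{lm:compute}. Let $b_j$ be the biases of $q$. Call coordinate $j$ {\em weak} if $|b_j|\le\frac12$ and {\em strong} otherwise. For a strong coordinate put $p_j=(1-|b_j|)/2$. Since $\sigma(q)\le2\Lambda$,
\[
\sum_{j\text{ weak}}|b_j|^{3/2}\le4\Lambda,\qquad\sum_{j\text{ strong}}\sqrt{p_j}\le4\Lambda.
\]
We approximate the two parts of $q$ separately, using a threshold $\omega\in(0,1)$.

If there are $k$ weak coordinates, their law is
\[
2^{-k}\sum_Sb_S(-1)^{\sum_{j\in S}z(j)},\qquad b_S=\prod_{j\in S}b_j,
\]
where $S$ runs over the sets of weak coordinates. Keep the terms with $|b_S|\ge\omega$. Since
\[
\sum_S|b_S|^{3/2}=\prod_{j\text{ weak}}(1+|b_j|^{3/2})\le e^{4\Lambda},
\]
at most $\omega^{-3/2}e^{4\Lambda}$ terms are kept. By Cauchy--Schwarz and Parseval's identity, the $\ell_1$ error is at most
\[
\Big(\sum_{|b_S|<\omega}b_S^2\Big)^{1/2}\le\omega^{1/4}e^{2\Lambda}.
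\]

The law of the strong coordinates is a mixture of point masses. They are indexed by the set $S$ of coordinates that take their less likely value, and the mass of $S$ is at most $p_S=\prod_{j\in S}p_j$. Keep the sets with $p_S\ge\omega$. Since $\sum_S\sqrt{p_S}\le e^{4\Lambda}$, at most $\omega^{-1/2}e^{4\Lambda}$ sets are kept, and the discarded mass is at most $\omega^{1/2}e^{4\Lambda}$.

Both kept families are closed under taking subsets, so they can be listed by depth-first search. For a suitable $\omega=2^{-O(\Lambda)}$, the product of the two approximations is a signed measure $\tilde q$ with $\|\tilde q-q\|_1\le2^{-\lambda}$. It has $2^{O(\Lambda)}$ terms, each a rational multiple of a character restricted to a subcube. The sum of a character over an affine subspace is found by Gaussian elimination. Hence the $\tilde q$-mass of any affine subspace can be computed exactly in time $2^{O(\Lambda)}$.

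For a value of the $i$ observed bits, let $x_0,x_1$ be the $q$-probabilities of observing it together with $g\cdot Z=0$ and $g\cdot Z=1$. Let $\tilde x_0,\tilde x_1$ be the positive parts of the corresponding $\tilde q$-masses. Put $y=\tilde x_0/(\tilde x_0+\tilde x_1)$, with $y=\frac12$ if the denominator vanishes. Then
\[
(x_0+x_1)y-x_0=(1-y)(\tilde x_0-x_0)+y(x_1-\tilde x_1).
\]
Taking absolute values and summing over all observations gives $\E|y-\frac{1+b}2|\le\|\tilde q-q\|_1\le2^{-\lambda}$. Rounding $2y-1$ to a multiple of $2^{-\lambda}$ gives $\tilde b$.\hfill$\square$

\section*{Appendix II}
We prove Theorem \ref{thm:converse}.

{\em Part 1.} Given the shared randomness, the transcripts form a prefix-free set. So the entropy of the transcript, given $Y$ and the shared randomness, is at most $\E L$. Fano's inequality gives $H(X|Y)\le\E L+1+\epsilon n$.

Now fix $Y=y$ and the shared randomness. The files $x$ that are recovered correctly have distinct transcripts. Those with $L\le\imath-t$ satisfy $P_{X|Y}(x|y)\le2^{-t}2^{-L}$. By Kraft's inequality, their total conditional probability is at most $2^{-t}$. Adding the error probability proves the second bound.

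{\em Part 2.} Put $t=\frac12\alpha\beta\sqrt{s/n}$, and run the same protocol with deletion probability $\beta+t<1$. Let $Y'$ be the resulting file at node $B$. The likelihood ratio of the new law of the deletion pattern to the old one has second moment
\[
\Big(1+\frac{t^2}{\alpha\beta}\Big)^n\le e^{s/16}\le2^{s/2}.
\]
By Cauchy--Schwarz, the new error probability is at most $2^{-s/4}\le1/n$. The message of node $A$ does not depend on the deletions, so $\E L$ is unchanged. Part 1 gives
\[
\E L\ge H(X|Y')-2.
\]

We may obtain $Y'$ from $Y$ by keeping a random set $S$ of positions, each independently with probability $1-t/\alpha$. The pair $(m,S)$ is independent of $X$. For fixed $m$ the bits of $Y$ are independent, so for fixed $m$ and $S$ the chain rule gives
\[
I\big(X;(Y(j))_{j\in S}\big)\le\sum_{j\in S}I\big(X;Y(j)\mid Y(1,j-1)\big).
\]
Averaging over $S$ and $m$ yields $I(X;Y')\le(1-t/\alpha)I_n$. Therefore
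\[
H(X|Y')-H(X|Y)\ge\frac t\alpha I_n=\frac\beta2\sqrt{\frac sn}\,I_n.
\]
By Lemma \ref{lm:positive}, $I_n=\Omega(n)$, and the result follows.\hfill$\square$

\end{document}
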